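# Generalized Lyapunov exponent and single parameter scaling for multichannel wires with power law disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the transfer matrices of a wire with $N$ channels, in the three Dyson classes $\beta=1,2,4$, for impurity weights with a power law tail of index $0<\alpha<2$. Under a channel mixing hypothesis, the $N$-parameter generalized Lyapunov exponent is shown to have a universal high energy limit, controlled by one scale. This limit is an explicit series, which reduces to a product of Gamma functions for every exterior power of the transfer matrix. The whole Lyapunov spectrum follows: Dorokhov's factor $\beta N+2-\beta$ in the localisation length becomes $\beta N+\alpha-\beta$. For isotropic wires, I also obtain the growth rate of the negative moments of the conductance $g$, and the tail $\mathrm{Proba}\{g<y\}=y^{\mu+o(1)}$ with $\mu=N\alpha/2+\beta N(N-1)/4$.

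---

The fluctuations of a random matrix product are encoded in its generalized Lyapunov exponent (GLE), the growth rate of its moments. For the one-dimensional Schrödinger equation with symmetric disorder of tail index $\alpha$, Texier [1] found by perturbation theory that the high energy GLE is a universal function times a single scale. This extended single parameter scaling (SPS) to disorder of infinite variance, and explained the anomalous variance of the Lloyd model [2]. An exact secular equation was later obtained for Cauchy disorder [3]. These works concern one channel, and Ref. [1] left the multichannel case open.

For several channels, the available solutions concern disorder of finite variance. The Dorokhov–Mello–Pereyra–Kumar (DMPK) theory [4] gives equally spaced Lyapunov exponents, as does the random phase approach [5]. For matrix white noise, Grabsch [6] recently obtained the Lyapunov spectrum at all energies for $\beta=2$, and Fyodorov and Le Doussal [7] formulated the spectral problem for the GLE of the determinant. The multichannel "Lévy wires" of Ref. [8] are a different problem, where the spacings between scatterers are broadly distributed.

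In this letter the multichannel problem is solved for broadly distributed weights. The one-channel formula of Ref. [1] is the case $N=1$, which is thereby proved for point impurities, with no symmetry assumption on their distribution.

**Main result.—** Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Let $G$ be the group of $2N\times2N$ matrices over $\mathbb F$ with $M^\dagger JM=J$, where $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and let $K$ be its unitary subgroup. I consider the matrices

$$
M_n=T_nW_n,\qquad T_n=1+u_nY_n,\qquad Y_n=\begin{pmatrix}0&w_nw_n^\dagger\\0&0\end{pmatrix},\qquad u_n=\frac{v_n}{k}. \tag{1}
$$

The matrix $W_n$ describes propagation between impurities at energy $k^2$. The matrix $T_n$ describes an impurity of weight $v_n$, coupled to the unit vector $w_n\in\mathbb F^N$. The impurities have density $\rho$, and

$$
\mathrm{Proba}\{\pm v_n>y\}\simeq C_\pm\,y^{-\alpha}\quad(y\to\infty),\qquad C=C_++C_->0 .
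$$

Let $\Pi(x)$ be the product of the $M_n$ for the impurities in $[0,x]$. Its singular values are $e^{\pm t_j}$, with $t_1\ge\dots\ge t_N\ge0$. The Lyapunov exponents are $\gamma_j=\lim\langle t_j\rangle/x$.

A *frame* $\mathbf e=(\mathbf e_1,\dots,\mathbf e_N)$ is an orthonormal family with $\mathbf e_i^\dagger J\mathbf e_j=0$. Gram–Schmidt orthogonalisation of $M\mathbf e$ gives a new frame $M\cdot\mathbf e$ and $N$ lengths $e^{H_j(M,\mathbf e)}$. For $\mathbf q\in\mathbb R^N$, the GLE is

$$
\Lambda(\mathbf q)=\lim_{x\to\infty}\frac1x\ln\big\langle\chi_{\mathbf q}(\Pi(x),\mathbf e)\big\rangle,\qquad \chi_{\mathbf q}=e^{\mathbf q\cdot\mathbf H}. \tag{2}
$$

Existence of this limit is not assumed: the asymptotic statements hold for both the upper and the lower limit, uniformly in $\mathbf e$.

I write $(b)_s=\Gamma(b+s)/\Gamma(b)$ and

$$
s=\frac\alpha2,\quad \theta=\frac\beta2,\quad \nu=(2N-1)\theta+1,\quad c_p=\nu-p\theta,\quad a=s+\frac{\nu-1}2,
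$$

$$
r_j=\theta(N-j)+\frac12,\qquad \lambda_j=r_j+\frac{q_j}2,\qquad \mathcal D=\{\mathbf q:\ \max_j|\lambda_j|<r_1+s\},
$$

$$
E_b(\omega)=\frac{\Gamma(\omega+\frac{1-b}2)}{\Gamma(\omega+\frac{1+b}2)},\qquad
F_{\mathbf q}(\omega)=E_{1-\theta}(\omega)\prod_{j=1}^NE_\theta(\omega-\lambda_j)\,E_\theta(\omega+\lambda_j).
$$

The main result is that, as $k\to\infty$,

$$
\Lambda(\mathbf q)=\bar\gamma\,[L(\mathbf q)+o(1)],\qquad \bar\gamma=\frac{\pi\rho\,C}{2\sin(\pi s)\,(2k)^\alpha}, \tag{3}
$$

$$
\boxed{\,L(\mathbf q)=\frac{2\alpha\sin\pi s}{\pi\,(N\theta)_s(c_N)_s}\sum_{n=0}^\infty\frac{(a+n)\,\Gamma(2a+n)}{n!}\,\big[F_{\mathbf q}(a+n)-F_{\mathbf 0}(a+n)\big]\,} \tag{4}
$$

Eq. (3) holds for $\max_j|q_j|<\alpha$ under the hypotheses (A) and (B) below. It holds on all of $\mathcal D$ if (C) is added. The weights enter only through $\alpha$ and $\bar\gamma$, which is the SPS property.

The choice $\mathbf q=(q,\dots,q,0,\dots,0)$, with $p$ entries equal to $q$, describes the growth of $p$-dimensional volumes. Then (4) equals

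$$
L_p(q)=-\frac{2}{\Gamma(s)}\,\frac{(p\theta)_s\,(-q/2)_s\,(c_p+q/2)_s}{(N\theta)_s\,(c_N)_s},\qquad -2c_p-\alpha<q<\alpha. \tag{5}
$$

For $N=p=1$, the reflection and duplication formulae turn (5) into the main result of Ref. [1], on the same interval.

**Models.—** The hypotheses are as follows.

**(A)** One has $W_n=e^{X_n}K_n$, with $K_n\in K$, $X_n$ in the Lie algebra of $G$, and $\|X_n\|\le\mathrm{const}/k$. The spacings $\ell_n$ are exponential with mean $1/\rho$. The sequences $(\ell_n,X_n,K_n)$, $(v_n)$ and $(w_n)$ are each i.i.d. and are mutually independent. The laws of $v_n$ and $w_n$ do not depend on $k$.

**(B)** As $k\to\infty$, the law of $K_n$ has a limit, whose support generates a closed group $K_0$ containing $J$. For $U$ uniform in $K_0$, the law of $UY_nU^{-1}$ is invariant under conjugation by $K$.

**(C)** For all $\Phi\ge0$, $\langle e^{\rho\ell_n/2}\,\Phi(W_n\cdot\mathbf e)\rangle\le\mathrm{const}\int\Phi$, uniformly in $\mathbf e$ and $k$. The integral refers to the uniform probability on frames.

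Two Schrödinger equations satisfy (A) and (B). Both have the form

$$
-\Psi''+\Big[V_0(x)+\sum_nv_n\,w_nw_n^\dagger\,\delta(x-x_n)\Big]\Psi=k^2\Psi .
$$

I denote by $R(\Theta)=\begin{pmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix}\in K$ the rotation by a Hermitian matrix $\Theta$.

- *Forward scattering, any $\beta$ and any law of $w_n$.* Take $V_0=2kB_n$ between impurities $n-1$ and $n$. The $B_n$ are bounded i.i.d. Hermitian matrices, independent of the impurities, whose support contains a neighbourhood of $0$. Set $\hat k=(k^2-2kB_n)^{1/2}$. In the variables $(\Psi'/k,\Psi)$, $W_n$ is $R(\hat k\ell_n)$ conjugated by $\mathrm{diag}\big((\hat k/k)^{1/2},(\hat k/k)^{-1/2}\big)=1+O(1/k)$. Moreover $R(\hat k\ell_n)$ converges in law to $R(\vartheta-B_n\ell_n)$, with $\vartheta$ an independent uniform angle. These rotations generate $K$, up to scalar factors which play no role.

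- *Distinct thresholds, $\beta=1$.* Take $V_0$ constant and diagonal, so that the channels have wave numbers $k\tau_j$, with rationally independent $\tau_j$. In flux normalised variables, $X_n=0$ and $K_0$ is the torus of channel phases. Suppose that the squared components of the flux normalised vector $w_n$ are uniform on the simplex. Adding uniform phases then produces a uniform unit vector of $\mathbb C^N$, which gives (B).

All three hypotheses hold for the one-channel model of Ref. [1], where $W_n=R(k\ell_n)$. They also hold for the *isotropic wire*, where $X_n=0$ and $K_n$ is uniform in $K$ and independent of $\ell_n$.

**Formalism.—** The use of spherical functions for invariant matrix products and for the DMPK equation is classical [9]. Define

$$
\varphi_{\mathbf q}(M)=\int d\mathbf e\;\chi_{\mathbf q}(M,\mathbf e).
$$

This is the spherical function of $G$, whose restricted root system is $C_N$ with multiplicities $\beta$ and $1$. It depends only on $\mathbf t=(t_1,\dots,t_N)$. I use three theorems of Harish-Chandra and Kostant [10].

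1. $\varphi_{\mathbf q}$ is invariant under permutations and sign changes of the $\lambda_j$.
2. If $\lambda_1\ge\dots\ge\lambda_N\ge0$, then $\varphi_{\mathbf q}\le\mathrm{const}\,(1+t_1)^d\,e^{\mathbf q\cdot\mathbf t}$ for some $d$.
3. $\mathbf H(M,\mathbf e)$ lies in the convex hull of the signed permutations of $\mathbf t$.

I also need an elementary fact. In the singular basis of $M$, the difference $\sum_{j\le p}(t_j-H_j)$ lies between $0$ and minus the logarithm of the modulus of the leading $p\times p$ minor of $\mathbf e$. Hence $\mathbf t-\mathbf H$ is bounded in mean square for uniform $\mathbf e$, and

$$
\varphi_{\mathbf q}\ge\mathrm{const}\;e^{\mathbf q\cdot\mathbf t}\qquad\text{for every }\mathbf q. \tag{6}
$$

An impurity has $\mathbf t=(t,0,\dots,0)$ with $\sinh^2t=z=u^2/4$, and I write $\varphi_{\mathbf q}(z)$ for its spherical function. By properties 1 and 2, for every $\eta>0$,

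$$
\varphi_{\mathbf q}(z)\le\mathrm{const}\,(1+z)^{\max_j|\lambda_j|-r_1+\eta}. \tag{7}
$$

In the isotropic wire, the frame is uniform before each impurity. Thus $\mathbf H(\Pi(x),\mathbf e)$ is a compound Poisson process, and

$$
\Lambda(\mathbf q)=\rho\,\big\langle\varphi_{\mathbf q}(v^2/4k^2)-1\big\rangle \tag{8}
$$

exactly. As $k\to\infty$, $\mathrm{Proba}\{v^2/4k^2>z\}\simeq C(2k)^{-\alpha}z^{-s}$. Using (7), one obtains (3) on $\mathcal D$ with

$$
L(\mathbf q)=\frac{\alpha\sin\pi s}{\pi}\,\mathcal M[\varphi_{\mathbf q}],\qquad \mathcal M[\varphi]=\int_0^\infty\frac{dz}{z^{1+s}}\,[\varphi(z)-1]. \tag{9}
$$

By analyticity in $\mathbf q$, all derivatives converge as well. I first evaluate (9). The general models are treated in the section on universality.

**GLE in the universal regime.—** The idea is to compare $\varphi_{\mathbf q}$ with the inverse Laplace transform of $F_{\mathbf q}$. Their Taylor coefficients are identified from their zeros, following the method of Okounkov and Olshanski [11]. Eq. (12) below is a one-variable case of their binomial formula. The product $F_{\mathbf q}$ is modelled on their generating series for one-row shifted Jack polynomials.

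*Step 1: Taylor coefficients of $\varphi_{\mathbf q}$.* Let $\xi=(w,0)$, so that $Y=\xi(J\xi)^\dagger$. Let $\mathbf a,\mathbf b\in\mathbb F^p$ have components $\mathbf e_j^\dagger\xi$ and $\mathbf e_j^\dagger J\xi$, for $j\le p$. The Gram matrix of $T\mathbf e_1,\dots,T\mathbf e_p$ is $1+u(\mathbf a\mathbf b^\dagger+\mathbf b\mathbf a^\dagger)+u^2\mathbf b\mathbf b^\dagger$. Its determinant is

$$
D_p=e^{2(H_1+\dots+H_p)}=1+2u\,\mathrm{Re}\,\mathbf b^\dagger\mathbf a+u^2\big(|\mathbf b|^2-|\mathbf a|^2|\mathbf b|^2+|\mathbf b^\dagger\mathbf a|^2\big).
$$

The function $\varphi_{\mathbf q}$ is even and real analytic in $u$, hence real analytic in $z\ge0$. Write $\varphi_{\mathbf q}=\sum_ma_mz^m$ near $0$. The coefficient $a_m$ has two properties.

- **(P1)** It is a symmetric polynomial of degree at most $m$ in $\lambda_1^2,\dots,\lambda_N^2$. Indeed $\mathbf H=O(u)$, so $a_m$ has degree at most $2m$ in $\mathbf q$, and property 1 applies.
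- **(P2)** It vanishes at $\mathbf q=2\boldsymbol\kappa$ for every partition $\boldsymbol\kappa$ with $\kappa_1<m$. Indeed $\chi_{2\boldsymbol\kappa}=\prod_pD_p^{\kappa_p-\kappa_{p+1}}$ has degree at most $2\kappa_1$ in $u$.

These properties determine $a_m$ up to a constant. The only partition with $|\boldsymbol\kappa|\le m$ not covered by (P2) is $(m,0,\dots,0)$. So it suffices to show that a polynomial satisfying (P1) is zero if it vanishes at $\boldsymbol\lambda=\mathbf r+\boldsymbol\kappa$ for all $|\boldsymbol\kappa|\le m$.

I use induction on $N$ and $m$, allowing any $r_N>0$. The restriction to $\lambda_N=r_N$ is the same problem in $N-1$ variables, so it vanishes. The polynomial is therefore divisible by $\prod_j(\lambda_j^2-r_N^2)$. The quotient solves the same problem with $m\to m-N$ and $r_j\to r_j+1$, so it is zero.

One value fixes the constant. For $p=N$, $|\mathbf a|^2+|\mathbf b|^2=1$, and $\xi^\dagger J\xi=0$ implies that $\mathbf b^\dagger\mathbf a$ is real. Hence

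$$
D_N=\Big|1+\frac{iu}2(1-\zeta)\Big|^2,\qquad \zeta=|\mathbf a|^2-|\mathbf b|^2+2i\,\mathbf b^\dagger\mathbf a .
$$

A scalar rotation $R(\vartheta)$ of the frame rotates $\zeta$ by $2\vartheta$, so the phase of $\zeta$ is uniform. It follows that

$$
\int d\mathbf e\,D_N^\kappa=(1+z)^\kappa\sum_{j\ge0}\Big(\frac{(-\kappa)_j}{j!}\Big)^2\langle|\zeta|^{2j}\rangle\Big(\frac z{1+z}\Big)^j .
$$

By property 1, the left side is invariant under $\kappa\to-c_N-\kappa$, so it equals $1$ at $\kappa=-c_N$. This forces $\langle|\zeta|^{2j}\rangle=j!/(c_N)_j$. Taking $\kappa=m$ and using the Chu–Vandermonde sum gives

$$
a_m=\sum_{j=0}^m\binom mj^2\frac{j!}{(c_N)_j}=\frac{(c_N+m)_m}{(c_N)_m}\qquad\text{at }\boldsymbol\kappa=(m,\dots,m). \tag{10}
$$

*Step 2: the inverse Laplace transform of $F_{\mathbf q}$.* Let $\sigma=2\sinh(y/2)$. For $b>0$, Euler's integral reads

$$
E_b(\omega-\lambda)=\frac1{\Gamma(b)}\int_0^\infty dy\;e^{-\omega y}\,e^{\lambda y}\sigma^{b-1}.
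$$

Also $E_0=1$ and $E_{-1}=\omega$. Thus $F_{\mathbf q}$ is the Laplace transform of a finite convolution $f_{\mathbf q}(y)$ of such elementary functions, differentiated once if $\beta=4$.

Rescaling the convolution variables by $y$ shows that $y^{1-\nu}f_{\mathbf q}(y)$ is real analytic on $\mathbb R$. Its coefficient of $y^n$ has degree at most $n$ in $\boldsymbol\lambda$. It is even in $y$, because $y\to-y$ amounts to $\boldsymbol\lambda\to-\boldsymbol\lambda$, which leaves $F_{\mathbf q}$ unchanged. Near $y=0$ one can therefore write

$$
f_{\mathbf q}(y)=\sum_{m\ge0}A_m\frac{\sigma^{\nu-1+2m}}{\Gamma(\nu+2m)},\qquad A_0=1,
$$

where $A_m$ satisfies (P1).

Telescoping gives $F_{\mathbf 0}=E_\nu$. With $\omega_l=l+(\nu-1)/2$, one has $E_{\nu+2m}=E_\nu/\prod_{l=1}^m(\omega^2-\omega_l^2)$. By Watson's lemma, the $A_m$ are thus the coefficients of the large $\omega$ expansion

$$
\frac{F_{\mathbf q}(\omega)}{F_{\mathbf 0}(\omega)}\sim\sum_{m\ge0}\frac{A_m}{\prod_{l=1}^m(\omega^2-\omega_l^2)}. \tag{11}
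$$

Let $\mathbf q=2\boldsymbol\kappa$ for a partition whose columns have lengths $\kappa'_l$. The recurrence of the Gamma function gives

$$
\frac{F_{2\boldsymbol\kappa}}{F_{\mathbf 0}}=\prod_{j=1}^N\prod_{l=1}^{\kappa_j}\frac{\omega^2-(\omega_l-j\theta)^2}{\omega^2-(\omega_l-(j-1)\theta)^2}=\prod_{l=1}^{\kappa_1}\frac{\omega^2-(\omega_l-\theta\kappa_l')^2}{\omega^2-\omega_l^2}.
$$

The expansion (11) therefore terminates at $m=\kappa_1$, so $A_m$ satisfies (P2). For a partition with $p$ rows of length $m$, the last coefficient is

$$
A_m=\prod_{l=1}^m\big[\omega_m^2-(\omega_l-p\theta)^2\big]=(p\theta)_m\,(c_p+m)_m .
$$

This is nonzero for $p=1$, so $a_m$ is a multiple of $A_m$. Comparing the case $p=N$ with (10) gives

$$
a_m=\frac{A_m}{(N\theta)_m\,(c_N)_m}. \tag{12}
$$

*Step 3: the Mellin transform.* Set $z=\sigma^2/4$ and $\psi_{\mathbf q}(z)=\Gamma(\nu)\,\sigma^{1-\nu}f_{\mathbf q}(y)$. This function is real analytic for $z\ge0$, with Taylor coefficients $A_m/[(\frac\nu2)_m(\frac{\nu+1}2)_m]$. Each factor of the convolution grows at most as $e^{(\max|\lambda_j|+(\theta-1)/2)y}$, so $|\psi_{\mathbf q}|$ also obeys the bound (7).

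Fix $b_0>\nu+1$. Let $\mathcal B_b$ be the operator which averages $\varphi(z\tau)$ over $\tau$ with the law $\mathrm{Beta}(b,b_0-b)$. It preserves real analyticity on $[0,\infty[$. It multiplies $z^m$ by $(b)_m/(b_0)_m$, and it multiplies $\mathcal M$ by $(b)_s/(b_0)_s$.

By (12), $\mathcal B_{N\theta}\mathcal B_{c_N}\varphi_{\mathbf q}$ and $\mathcal B_{\nu/2}\mathcal B_{(\nu+1)/2}\psi_{\mathbf q}$ have the same Taylor series. They therefore coincide for all $z\ge0$. For $\mathbf q\in\mathcal D$, all the integrals converge absolutely, and

$$
(N\theta)_s(c_N)_s\,\mathcal M[\varphi_{\mathbf q}]=\frac{\Gamma(\nu+2s)}{4^s\,\Gamma(\nu)}\,\mathcal M[\psi_{\mathbf q}]
=2\,\Gamma(2a+1)\int_0^\infty dy\,\frac{\sigma'(y)}{\sigma^{2a+1}}\,\big[f_{\mathbf q}-f_{\mathbf 0}\big].
$$

Differentiating the binomial series of $\sigma^{-2a}$ gives

$$
\Gamma(2a+1)\,\frac{\sigma'}{\sigma^{2a+1}}=\sum_{n\ge0}\frac{(a+n)\,\Gamma(2a+n)}{n!}\,e^{-(a+n)y}.
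$$

The coefficients are positive, so one may integrate term by term. With (9), this proves (4).

*Step 4: exterior powers.* Let $\mathbf q$ have its first $p$ entries equal to $2\kappa$ and the others zero. Then $A_m$ is a polynomial of degree at most $2m$ in $\kappa$. It vanishes at $\kappa=0,\dots,m-1$, it is invariant under $\kappa\to-c_p-\kappa$, and its value at $\kappa=m$ was found above. Hence $A_m=(-1)^m(p\theta)_m(-\kappa)_m(c_p+\kappa)_m/m!$, and

$$
\varphi_{\mathbf q}(z)={}_3F_2\big(-\kappa,\;c_p+\kappa,\;p\theta;\;N\theta,\;c_N;\;-z\big).
$$

The standard Mellin transform of this function is

$$
\mathcal M[\varphi_{\mathbf q}]=\Gamma(-s)\,\frac{(-\kappa)_s(c_p+\kappa)_s(p\theta)_s}{(N\theta)_s(c_N)_s},
$$

which proves (5).

**Cumulants and single parameter scaling.—** Jensen's inequality gives $\mathbf q\cdot\boldsymbol\gamma\le\Lambda(\mathbf q)$. Letting $k\to\infty$ in (3), then $\mathbf q\to0$ in opposite directions, shows that $\boldsymbol\gamma/\bar\gamma\to\nabla L(\mathbf 0)$. Under (A) and (B), Eq. (5) thus gives the whole spectrum:

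$$
\gamma_1+\dots+\gamma_p\simeq\bar\gamma\;\frac{(p\theta)_s\,(c_p)_s}{(N\theta)_s\,(c_N)_s}. \tag{13}
$$

The scale $\bar\gamma$ is the sum of all $N$ exponents. Since $c_{N-1}=N\theta+1$ and $c_N=(N-1)\theta+1$, the Gamma functions cancel in the smallest exponent. The localisation length is

$$
\frac1{\gamma_N}\simeq\frac{N\,(\beta N+\alpha-\beta)}{\alpha\,\bar\gamma}. \tag{14}
$$

Setting $\alpha=2$ in (13) and (14) returns the equally spaced spectrum and the factor $\beta N+2-\beta$ of the DMPK theory [4].

For the isotropic wire, the derivatives of (4) at $\mathbf q=\mathbf 0$ give all joint cumulants of the $H_j$, in units of $\bar\gamma x$. The conductance $g=\sum_j\cosh^{-2}t_j$ satisfies $\ln g=-2t_N+O(1)$. Its mean and variance at large $x$ are therefore governed by $L(0,\dots,0,q)$.

For $\beta=2$ this function also factorises. With $q=2\kappa$, one has $F_{\mathbf q}/F_{\mathbf 0}=1+\kappa(\kappa+1)/(\omega^2-\lambda_N^2)$. Then (11) gives $A_m=\kappa(\kappa+1)\prod_{l<m}(\lambda_N^2-\omega_l^2)$ for $m\ge1$, so that

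$$
\varphi_{\mathbf q}(z)=1+\frac{\kappa(\kappa+1)}{N^2}\,z\;{}_3F_2(1,N-\kappa,N+1+\kappa;\,N+1,N+1;\,-z).
$$

Its Mellin transform yields

$$
L(0,\dots,0,q)=\frac\alpha4\,q\,(q+2)\,\frac{(N-q/2)_{s-1}\,(N+1+q/2)_{s-1}}{[(N)_s]^2}.
$$

The ratio of the first two derivatives at $q=0$ is the multichannel SPS relation

$$
\lim_{k\to\infty}\lim_{x\to\infty}\frac{\mathrm{Var}(\ln g)}{-2\langle\ln g\rangle}=1+\frac{2-\alpha}{N\,(2N-2+\alpha)}\qquad(\beta=2). \tag{15}
$$

For $N=1$ this is the ratio $2/\alpha$ of Ref. [1]. The anomaly decays as $N^{-2}$ when channels are added.

**Cauchy disorder.—** For $\alpha=1$ and $\beta=1$, Eq. (14) is simply $\gamma_N\simeq\bar\gamma/N^2$. For $\alpha=1$ and integer $c_N$, which includes every $N$ when $\beta=2$ or $4$, the GLE of the full volume is elementary:

$$
L_N(q)=\frac2\pi\,(q+1)\tan\frac{\pi q}2\;\prod_{j=1}^{c_N-1}\frac{2j\,(2j+1+q)}{(2j+1)(2j+q)}.
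$$

The factor in front of the product is the one-channel result of Refs. [1,3].

**Large deviations and conductance distribution.—** This section concerns the isotropic wire at fixed $k$. Let

$$
\mu=\frac{N\alpha}2+\frac{\beta N(N-1)}4 .
$$

For $0<q<2\mu$, define $q_j^*=2\max(h-r_j,0)$, with $h$ fixed by $\sum_jq_j^*=q$. The condition $q<2\mu$ is equivalent to $h<r_1+s$, so $\mathbf q^*\in\mathcal D$. Then

$$
\lim_{x\to\infty}\frac1x\ln\langle g^{-q/2}\rangle=\Lambda(\mathbf q^*). \tag{16}
$$

For $q\le\beta$, only the smallest exponent is involved. One more exponent joins it at each of the values $q=\beta p(p+1)/2$, for $p=1,\dots,N-1$. At high energy, (16) is given explicitly by (3) and (4).

The upper bound in (16) follows from (6):

$$
g^{-q/2}\le e^{qt_N}\le e^{\mathbf q^*\cdot\mathbf t}\le\mathrm{const}\;\varphi_{\mathbf q^*}(\Pi(x)). \tag{17}
$$

For the lower bound, tilt the law by $\chi_{\mathbf q^*}e^{-x\Lambda(\mathbf q^*)}$. Under the tilted law, $\mathbf H/x\to\mathbf m=\nabla\Lambda(\mathbf q^*)$. Property 3 bounds each partial sum $S_p=t_1+\dots+t_p$ from below by the corresponding sum of the $H_j$.

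Let $\mathbf 1_p$ be the vector with $p$ leading ones. The $\lambda_j^*=\max(h,r_j)$ are ordered, so property 2 and (6) bound the tilted mean of $e^{\eta S_p}$, for small $\eta>0$, by

$$
\exp\big\{x[\Lambda(\mathbf q^*+\eta\mathbf 1_p)-\Lambda(\mathbf q^*)]+o(x)\big\}.
$$

Chernoff's inequality then gives the matching upper bound on $S_p$, so $\mathbf t/x\to\mathbf m$ in probability. By property 1, $m_j=m_N$ whenever $q_j^*>0$. Thus $qt_N-\mathbf q^*\cdot\mathbf H=o(x)$ with tilted probability tending to one. Since $g\le4Ne^{-2t_N}$, this proves (16).

At any fixed length $x>0$, the conductance has the tail

$$
\mathrm{Proba}\{g<y\}=y^{\mu+o(1)}\qquad(y\to0). \tag{18}
$$

For $N=1$, this corresponds to the density $g^{-1+\alpha/2}$ of Ref. [1]. The upper bound follows from (17) and Markov's inequality, with $q$ close to $2\mu$.

For the lower bound, consider samples with exactly $N$ impurities. Up to a unitary factor, $\Pi$ is the product of the matrices $1+u_i\xi_i(J\xi_i)^\dagger$, where the $\xi_i$ are independent and uniform on the $K$-orbit of $(w,0)$. This product equals

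$$
1+\Xi\,\big[\mathrm{diag}(1/u_i)-\Omega\big]^{-1}(J\Xi)^\dagger,\qquad \Xi=(\xi_1,\dots,\xi_N),
$$

where $\Omega_{ij}=(J\xi_i)^\dagger\xi_j$ for $i>j$ and $\Omega_{ij}=0$ otherwise.

The linearly independent $N$-tuples with $\Omega=0$ form a submanifold of codimension $\beta N(N-1)/2$. Require that $\Xi$ lie within $1/u_0$ of a fixed compact piece of it, and that all $|u_i|>u_0$. For large $u_0$, this event has probability at least $\mathrm{const}\;u_0^{-N\alpha-\beta N(N-1)/2}$.

On this event the bracket has norm $O(1/u_0)$. Hence $\Pi$ has $N$ singular values of order at least $u_0$, and $g=O(u_0^{-2})$. This proves (18). The second term of $\mu$ is the cost of aligning $N$ strong impurities so that together they block every channel.

**Universality.—** It remains to prove (3) for the general models. I construct an approximate positive eigenfunction of the transfer operator. Related averaging arguments, for perturbations of finite variance, appear in Ref. [12].

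Set $\varepsilon=k^{-\alpha}$ and $\pi(M)\Phi(\mathbf e)=\chi_{\mathbf q}(M,\mathbf e)\,\Phi(M\cdot\mathbf e)$. For a trial value $\Lambda=O(\varepsilon)$, define

$$
\mathcal P=\langle e^{-\Lambda\ell}\pi(M)\rangle=\mathcal P_W\mathcal P_T,\qquad \mathcal P_W=\langle e^{-\Lambda\ell}\pi(W)\rangle,\qquad \mathcal P_T=\langle\pi(T)\rangle .
$$

Let $\mathcal P_K=\langle\pi(K_n)\rangle$, and let $\mathcal P_0$ be its limit as $k\to\infty$.

Denote by $\|\cdot\|_*$ the supremum norm when $\max|q_j|<\alpha$, and the $L^1$ norm when $\mathbf q\in\mathcal D$ and (C) holds. By property 3 in the first case and (7) in the second,

$$
\|\chi_{\mathbf q}(T,\cdot)\|_*\le\mathrm{const}\,(1+|u|)^{\alpha'}\qquad\text{for some }\alpha'<\alpha .
$$

In both cases $\mathcal P_W$ is uniformly bounded from $\|\cdot\|_*$ to the supremum norm.

*One impurity.* Let $\partial_X$ be the derivative of $\pi$ in the direction $X$, and let $\bar u=\langle u\,\mathbb 1_{|u|\le1}\rangle$. The quantity $\delta=|\bar u|+1/k$ satisfies $\delta^2=o(\varepsilon)$ for every $\alpha<2$.

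Away from $0$, the law of $u$ divided by $\varepsilon$ converges to $\varpi(du)=\alpha C_\pm|u|^{-1-\alpha}du$. Moreover $\mathrm{Proba}\{|u|>y\}\le\mathrm{const}\;\varepsilon y^{-\alpha}$ for all $y>0$. Taylor's formula for $|u|\le1$ and the preceding bound for $|u|>1$ give, in the norm $\|\cdot\|_*$,

$$
\mathcal P_T\Phi=\Phi+O\big((\delta+\varepsilon)\|\Phi\|_{C^2}\big),\qquad
\mathcal P_T1=1+\bar u\,\langle\partial_Y1\rangle+\varepsilon Q+o(\varepsilon),
$$

$$
Q(\mathbf e)=\int\varpi(du)\,\big\langle\chi_{\mathbf q}(1+uY,\mathbf e)-1-u\,\mathbb 1_{|u|\le1}\,\partial_Y1(\mathbf e)\big\rangle_w .
$$

The functions $\partial_X1=\sum_jq_j\,\mathrm{Re}\,\mathbf e_j^\dagger X\mathbf e_j$ form a finite dimensional $K$-invariant space $\mathcal V$. They are odd under $\mathbf e\to J\mathbf e$, because the Hermitian part of $X$ anticommutes with $J$. In particular they have zero mean. By (9), the mean $\bar Q$ of $Q$ over frames then satisfies $\rho\varepsilon\bar Q=\bar\gamma L(\mathbf q)$.

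Expanding $e^{X_n}$ and $e^{-\Lambda\ell}$, one finds, uniformly on frames,

$$
\mathcal P1=1-\Lambda/\rho+\Delta+\varepsilon\,\mathcal P_WQ+o(\varepsilon),\qquad \Delta\in\mathcal V,\quad \Delta=O(\delta).
$$

*Two correctors.* A function fixed by $\mathcal P_0$ is $K_0$-invariant. Since $J\in K_0$, no nonzero element of $\mathcal V$ is fixed. For large $k$, the equation $(1-\mathcal P_K)h_1=\Delta$ therefore has a solution $h_1=O(\delta)$ in $\mathcal V$. It satisfies $\mathcal Ph_1=\mathcal P_Kh_1+o(\varepsilon)$.

By (B), the average of $Q$ over any $K_0$-orbit equals $\bar Q$. By the mean ergodic theorem for random walks on compact groups, the Cesàro means of $\mathcal P_0^nQ$ converge uniformly to $\bar Q$. For any $\eta>0$, there is thus a smooth function $h_2$, independent of $k$, with

$$
|\mathcal P_0Q+\mathcal P_0h_2-h_2-\bar Q|<\eta .
$$

In the $L^1$ case, one first truncates the integral defining $Q$ at large $|u|$. This makes $Q$ continuous, keeps its orbit averages constant, and changes $\mathcal P_WQ$ and $\bar Q$ by at most $\eta$.

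The function $\Phi=1+h_1+\varepsilon h_2$ tends uniformly to $1$, and

$$
\mathcal P\Phi=\Phi+\frac{\bar\gamma L(\mathbf q)-\Lambda}\rho+\varepsilon\,[O(\eta)+o(1)]. \tag{19}
$$

*From impurities to length.* The moment $Z(x,\mathbf e)=\langle\chi_{\mathbf q}(\Pi(x),\mathbf e)\rangle$ is the minimal positive solution of

$$
Z(x)=e^{-\rho x}+\big\langle\mathbb 1_{\ell\le x}\,\pi(M)\,Z(x-\ell)\big\rangle .
$$

Take $\Lambda=\bar\gamma[L(\mathbf q)\pm\eta']$, where $\eta'>0$ is fixed, $\eta$ is small compared with $\eta'$, and $k$ is large.

With the upper sign, (19) gives $\mathcal P\Phi\le(1-\delta')\Phi$ for some $\delta'>0$. A large multiple of $e^{\Lambda x}\Phi$ is then a supersolution, so it bounds $Z$ from above.

With the lower sign, $\mathcal P\Phi\ge(1+\delta')\Phi$. The inequality $\mathcal P\Phi\ge\Phi$ survives when $\ell$ is restricted to a large enough interval $[l,l']\subset\,]0,\infty[$. The bound $Z\ge\mathrm{const}\;e^{\Lambda x}\Phi$ holds on $[0,l']$, because $Z\ge e^{-\rho x}$. It propagates to all $x$ by steps of length $l$.

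Since $\eta'$ is arbitrary, (3) is proved.

**Conclusion.—** I have obtained the universal GLE of a wire with power law impurities for any number of channels, in the three Dyson classes, Eqs. (3)–(5). It determines the Lyapunov spectrum (13) and the localisation length (14). For isotropic wires, the fluctuations and large deviations of the conductance follow, Eqs. (15), (16) and (18).

The limit is taken at fixed $N$, and the derivation relies on impurities of rank one and on the mixing hypothesis (B). It does not cover the Anderson model on a strip, whose channels are not equivalent. Extensions to that case, and to the chiral and superconducting classes, are not addressed here.
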